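\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\Ker{{\operatorname{Ker}}}
\def\gr{{\operatorname{gr}}}
\def\Tor{{\operatorname{Tor}}}
\def\End{{\operatorname{End}}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}

\begin{document}

\title{Noetherian domains, polynomial growth and presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Affine Noetherian PI-algebras are finitely presented, while the Resco--Small algebra, which is not, has intermediate growth. It is shown that polynomial growth does not force finite presentation: over every field, adjoining one fraction to the group algebra of a nilpotent group gives a Noetherian domain of Gelfand--Kirillov dimension $7$ which is not finitely presented. This domain is homologically smooth, yet every finitely presented algebra mapping onto it contains a free subalgebra. The polycyclic group algebras which have a Noetherian filtration are also determined.
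\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and let $A$ be an affine $F$-algebra, generated by a finite-dimensional subspace $V$ containing $1$. We say that $A$ has polynomial growth if its Gelfand--Kirillov dimension:
$$ \operatorname{GKdim} A=\limsup_{n\rightarrow\infty}\frac{\log \dim_F V^n}{\log n} $$
is finite. If $A$ is commutative, then it is Noetherian, finitely presented and of polynomial growth. We are concerned with the relation between these properties in general.

An affine Noetherian algebra is known to be finitely presented in several situations. In 1974, Lewin \cite{Lewin} proved this for connected graded algebras generated in degree one. It also holds for PI-algebras \cite[Theorem~10.1.2]{BKR}. In 2022, Greenfeld \cite[Theorem~1.1]{Greenfeld} proved it for algebras with a \textit{Noetherian filtration}, meaning an exhaustive algebra filtration $F\subseteq\mathcal{F}_0\subseteq\mathcal{F}_1\subseteq\cdots$ by finite-dimensional subspaces whose associated graded algebra is Noetherian.

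Some hypothesis is needed, as Resco and Small \cite{RescoSmall} discovered. Their example and its variants in \cite{Greenfeld} are differential polynomial rings over an infinite purely inseparable extension of $F$. This extension is responsible for the infinitely many relations, and it also makes the growth superpolynomial.

It is therefore natural to ask whether an affine Noetherian algebra of polynomial growth must be finitely presented. This would generalize the PI case, since affine PI-algebras have polynomial growth. It holds for group algebras by Gromov's theorem \cite{Gromov}. Moreover, the other pathology of the Resco--Small algebra, its failure to stay Noetherian under scalar extension, was ruled out by Rogalski \cite{Rogalski2} for several classes of algebras of polynomial growth. We show that the answer is nevertheless negative, over every field.

Let $G=\ZZ^3\rtimes\ZZ$ be the group generated by three commuting elements $s,x,y$ and an element $t$, subject to:
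$$ tst^{-1}=s,\qquad txt^{-1}=sx,\qquad tyt^{-1}=xy. $$
It is torsion-free and nilpotent of class $3$. Throughout, $R$ denotes the subalgebra of the quotient division ring of $FG$ generated by $FG$ and the element:
$$ z=\frac{y-1}{(x-1)^2}. $$

\begin{thm}\label{main}
Let $F$ be any field. Then $R$ is an affine, left and right Noetherian domain of Gelfand--Kirillov dimension $7$ and global dimension at most $4$, and $R$ is not finitely presented.
\end{thm}

The construction commutes with extension of $F$, so $R$ stays Noetherian under all scalar extensions. Finite presentation fails in a strong form, reminiscent of the theorem of Bieri and Strebel \cite{BieriStrebel} on metabelian groups:

\begin{thm}\label{covers}
Every finitely presented $F$-algebra which maps onto $R$ also maps onto $M_N\left(E\left<u,v^{\pm1}\right>\right)$, for some $N\geq 1$ and some finite field extension $E/F$. In particular, it contains a free subalgebra on two generators.
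\end{thm}

Here $E\left<u,v^{\pm1}\right>$ is the free product of $E[u]$ and $E[v^{\pm1}]$ over $E$. In contrast, $R$ has the best possible homological finiteness property. Recall that an algebra is \textit{homologically smooth} if, as a bimodule over itself, it has a finite resolution by finitely generated projective bimodules.

\begin{thm}\label{smooth}
The algebra $R$ is homologically smooth.
\end{thm}

\begin{cor}\label{idempotent}
The algebra $R$ is the quotient of a finitely presented algebra by an idempotent ideal.
\end{cor}

Bestvina and Brady \cite{BB} constructed groups of type FP which are not finitely presented. By Gromov's theorem such groups never have polynomial growth. For algebras, the same phenomenon thus occurs among Noetherian domains of polynomial growth.

The algebra $R$ is a skew Laurent extension of a commutative ring, obtained from a three-dimensional torus by affine blowups along an orbit of curves. The idea that infinitely many affine blowups can give a Noetherian ring is taken from Artin, Small and Zhang \cite[Section~5]{ASZ}, who blew up critically dense sets of points; orbits of automorphisms were used in this way in \cite{Rogalski1,KRS}. The new feature is that our centers meet one another, at periodic points of unbounded period. The blowups are incompatible at these points, which therefore disappear from the spectrum, and this is what allows the ring to be Noetherian. On the other hand, only a relation of length comparable to $N$ can remove a point of period $N$.

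Finally, McConnell and Robson \cite[8.3.10]{MR} asked in 1987 whether every affine Noetherian algebra has a Noetherian filtration. Counterexamples were found by Stephenson and Zhang \cite{SteZh} using exponential growth, by Stafford and Zhang \cite{StaZh} among PI-algebras, and by Greenfeld \cite{Greenfeld} using finite presentation. The last criterion applies to $R$. It turns out that even the finitely presented subalgebra $FG$ is a counterexample, for a different reason:

\begin{thm}\label{groups}
Let $\Gamma$ be a polycyclic-by-finite group. Then $F\Gamma$ has a Noetherian filtration if and only if $\Gamma$ is virtually abelian.
\end{thm}

We do not know the smallest dimension in which Theorem \ref{main} can hold. It is at least $2$, since affine algebras of smaller dimension are PI by Bergman's gap theorem and \cite{SSW}. Nor do we know whether the continuum of algebras in \cite[Theorem~1.3]{Greenfeld} has an analogue of polynomial growth.

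\section{A Noetherian blowup}

Let $S=F[s^{\pm1},x^{\pm1},y^{\pm1}]$. Conjugation by $t$ is an automorphism $\sigma$ of $S$ and of its field of fractions, and $FG=S[t^{\pm1};\sigma]$. For $n\in\ZZ$ put:
$$ d_n=\sigma^n(x)-1=s^nx-1,\qquad y_n=\sigma^n(y)=s^{n(n-1)/2}x^ny,\qquad z_n=\sigma^n(z)=\frac{y_n-1}{d_n^2}. $$
Let $C=S[z_n\ |\ n\in\ZZ]\subseteq F(s,x,y)$. Then $\sigma$ is an automorphism of $C$, and:
$$ R=C[t^{\pm1};\sigma]. $$

Write $S_n=S[z_n]=\sigma^n(S_0)$. The elements $s,x,z$ are algebraically independent, and $S_0$ is obtained from $F[s^{\pm1},x^{\pm1},z]$ by inverting $y=1+(x-1)^2z$. Hence each $S_n$ is a localization of a polynomial ring in three variables, and:
\begin{equation}\label{chart}
S_n\cong S[T]/(d_n^2T-y_n+1),\qquad z_n\leftrightarrow T.
\end{equation}
In particular $S_n/d_nS_n\cong F[s^{\pm1},T]$, so $d_n$ is a prime element of $S_n$. The natural map $S\rightarrow S_n/d_nS_n$ is the substitution:
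\begin{equation}\label{subst}
(s,x,y)\mapsto\left(s,\ s^{-n},\ s^{n(n+1)/2}\right).
\end{equation}

Our aim in this section is to prove that $C$ is Noetherian. The first lemma is the reason for the square in the denominator of $z$.

\begin{lem}\label{key}
If a prime ideal $P$ of $C$ contains some $d_n$, then the image of $s$ in $C/P$ is not a root of unity. Consequently $d_mC+d_nC=C$ whenever $m\neq n$.
\end{lem}
\begin{proof}
Applying $\sigma^{-n}$, we may assume that $x-1\in P$. Suppose that $s$ has finite order $N$ in $C/P$. Since $C/P$ is a domain, $N$ is invertible in $F$. Work in the local ring $C_P$, with the proper ideal:
$$ \fa=(x-1,\ s^N-1). $$
The elements $d_0,d_N,d_{-N}$ lie in $\fa$. As $y_m-1=d_m^2z_m$, we get:
$$ y\equiv y_N\equiv y_{-N}\equiv 1 \pmod{\fa^2}. $$
Note that if $b\in\fa$ and $(1+b)^N\equiv1\pmod{\fa^2}$, then $Nb\in\fa^2$, so $b\in\fa^2$. Since $y_Ny_{-N}=(s^N)^Ny^2$, this gives $s^N-1\in\fa^2$.

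Put $q=s^{N(N-1)/2}$. From $y_N=qx^Ny$ we obtain $qx^N\equiv1\pmod{\fa^2}$. We claim that $q\equiv1\pmod{\fa^2}$. If $N$ is odd, this holds because $q$ is a power of $s^N$. If $N$ is even, then $\operatorname{char}F\neq2$ and $q\equiv1\pmod{\fa}$, so $q+1$ is a unit, while $(q-1)(q+1)=(s^N)^{N-1}-1\in\fa^2$.

It follows that $x^N\equiv1\pmod{\fa^2}$, whence $x-1\in\fa^2$. Thus $\fa=\fa^2$, and $\fa=0$ by Nakayama's lemma. This is absurd, since $C$ is a domain and $x\neq1$.

For the last assertion, a prime ideal containing $d_m$ and $d_n$ would contain $s^{m-n}-1$.
\end{proof}

For a finite set $\Sigma\subseteq\ZZ$, let:
$$ L_\Sigma=C[d_m^{-1}\ |\ m\notin\Sigma]. $$
This is a localization of the affine algebra $S[z_n\ |\ n\in\Sigma]$, so it is Noetherian.

\begin{lem}\label{local}
Each ring $C/d_nC$ is Noetherian. Let $\fm$ be a maximal ideal of $C$. If $\fm$ contains $d_n$, or contains none of the $d_m$, then $C_\fm$ is the localization of $S_n$ at $\fm\cap S_n$.
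\end{lem}
\begin{proof}
By Lemma \ref{key}, every $d_m$ with $m\neq n$ is invertible in $C/d_nC$ and in $C_\fm$. Hence the first ring is a quotient of $L_{\{n\}}$, and the second is a localization of $L_{\{n\}}$ at a prime ideal.
\end{proof}

In characteristic zero we need an arithmetic fact. Let $h$ be the absolute logarithmic Weil height on $\overline{\QQ}^\times$. We use three of its standard properties (see \cite[Chapter~1]{BG}). First, $h(a^m)=|m|h(a)$. Second, $h(a)\geq0$. Third, if $Q\in\overline{\QQ}[X,Y]$ is irreducible and of positive degree in $Y$, then there is a constant $\kappa$ such that $h(c)\leq\kappa(h(b)+1)$ whenever $Q(b,c)=0$. We also use the following theorem (see also \cite[Chapter~4]{BG}).

\begin{thm}[{S.~Zhang \cite{Zhang}}]\label{zhang}
Let $Y\subseteq\mathbb{G}_m^2$ be an irreducible curve over $\overline{\QQ}$ which is not a translate of a subtorus by a torsion point. Then for some $\varepsilon>0$, only finitely many points $(a,b)\in Y(\overline{\QQ})$ satisfy $h(a)+h(b)<\varepsilon$.
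\end{thm}

The next lemma is an easy instance of the finiteness theorems of Bombieri, Masser and Zannier \cite{BMZ} and Maurin \cite{Maurin}. We deduce it directly from Theorem \ref{zhang}.

\begin{lem}\label{curves}
Let $W\subseteq\mathbb{G}_m^3$ be a closed subvariety over $\overline{\QQ}$ of dimension at most $1$. There are only finitely many $n\in\ZZ$ for which $W$ contains a point $(a,a^{-n},a^{n(n+1)/2})$ with $a\in\overline{\QQ}^\times$ not a root of unity.
\end{lem}
\begin{proof}
We may assume that $W$ is irreducible. Suppose that it contains such a point $(a_n,b_n,c_n)$ for every $n$ in an infinite set of non-zero integers. Since $a_n$ is not a root of unity, the pair $(a_n,b_n)$ determines $n$. Hence these pairs are distinct, and both $W$ and the closure $Y$ of its projection to the first two coordinates are curves.

One of the first two coordinates is non-constant on $W$, and the third coordinate is algebraic over it. As $h(a_n)\leq h(b_n)$, there is a constant $\kappa$ with:
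$$ \frac{|n+1|}{2}\,h(b_n)=h(c_n)\leq\kappa(h(b_n)+1). $$
Therefore $h(b_n)\rightarrow0$ and $h(a_n)\rightarrow0$ as $|n|\rightarrow\infty$. By Theorem \ref{zhang}, there is $(i,j)\in\ZZ^2\setminus\{0\}$ such that $a^ib^j=1$ for all $(a,b)\in Y$. Then $i-jn=0$ for infinitely many $n$, a contradiction.
\end{proof}

\begin{thm}\label{Cnoeth}
The ring $C$ is Noetherian, and regular of dimension at most $3$.
\end{thm}
\begin{proof}
The assertion on regularity follows from Lemma \ref{local} once $C$ is known to be Noetherian. By Cohen's theorem, it suffices to show that every prime ideal $P$ of $C$ is finitely generated. If $P$ contains some $d_n$, this follows from Lemma \ref{local}. So assume that $P$ contains no $d_n$, and put $\fp=P\cap S$. Since $L_\emptyset$ is a localization of both $S$ and $C$, we have:
\begin{equation}\label{contract}
P=C\cap\fp L_\emptyset.
\end{equation}

Suppose first that $F$ is a prime field. We claim that there is a finite set $\Sigma\subseteq\ZZ$ such that:
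\begin{equation}\label{claim}
PC_\fm=\fp C_\fm\quad\text{for every maximal ideal $\fm$ of $C$ containing some $d_n$ with $n\notin\Sigma$.}
\end{equation}
If $\fp=0$ then $P=0$, and there is nothing to prove.

Let $\fp$ have height one, so that $\fp=fS$ with $f\neq0$. The substitution \eqref{subst} sends $s^ix^jy^k$ to the power of $s$ with exponent $i-jn+kn(n+1)/2$. Distinct monomials give distinct polynomials in $n$. Hence for all $n$ outside a finite set $\Sigma$, the monomials of $f$ have distinct images, and $f\notin d_nS_n$. Let $d_n\in\fm$ with $n\notin\Sigma$. By Lemma \ref{local}, $d_n$ is a prime element of $C_\fm$ which does not divide $f$, and all other $d_m$ are units there. Given $p\in P$, equation \eqref{contract} yields $d_n^lp\in fC_\fm$ for some $l$. Cancelling $d_n$ repeatedly, we get $p\in fC_\fm$, which proves \eqref{claim}.

Let $\fp$ have height at least two. It suffices to show that $\fp C+d_nC=C$ for almost all $n$, since both sides of \eqref{claim} are then the unit ideal. Suppose that a maximal ideal $\fm$ contains $\fp$ and $d_n$, and let $a$ be the image of $s$ in $C/\fm$. Then $(a,a^{-n},a^{n(n+1)/2})$ is a zero of $\fp$, and $a$ is not a root of unity by Lemma \ref{key}. If $a$ were transcendental over $F$, then $\fm\cap S$ would have height two, so it would equal $\fp$; this is impossible as $d_n\notin\fp$. Thus $a$ is algebraic over $F$. If $F$ is finite, this is already a contradiction. If $F=\QQ$, then Lemma \ref{curves} leaves only finitely many possibilities for $n$. This completes the proof of \eqref{claim}.

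As $S$ and $L_\Sigma$ are Noetherian, there is a finitely generated ideal $P'$ of $C$ with $\fp\subseteq P'\subseteq P$ and $P'L_\Sigma=PL_\Sigma$. For every maximal ideal $\fm$ of $C$, either \eqref{claim} applies or $C_\fm$ is a localization of $L_\Sigma$. In both cases $P'C_\fm=PC_\fm$. Hence $P=P'$, and the theorem holds over prime fields.

Now let $F$ be arbitrary, with prime field $F_0$. For a subfield $K\subseteq F$, write $C(K)\subseteq L_\emptyset(K)$ for the same rings constructed over $K$; both commute with extension of scalars. Choose a finitely generated subfield $K$ containing the coefficients of a finite generating set of $\fp$, and let $\fp'$ be the ideal which this set generates in $L_\emptyset(K)$. The ring $C(K)=C(F_0)\otimes_{F_0}K$ is a localization of a finitely generated commutative $C(F_0)$-algebra, so it is Noetherian. By \eqref{contract}:
$$ P=\Ker\left(C(K)\rightarrow L_\emptyset(K)/\fp'\right)\otimes_KF, $$
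so $P$ is finitely generated.
\end{proof}

\section{Growth and presentations}

We use the nine generators $s^{\pm1},x^{\pm1},y^{\pm1},t^{\pm1},z$ of $R$. Let $V$ be the subspace spanned by them and by $1$.

\begin{lem}\label{growth}
There are constants $c_1,c_2>0$ such that $c_1n^7\leq\dim_FV^n\leq c_2n^7$ for all $n\geq1$.
\end{lem}
\begin{proof}
The lower central series of $G$ is $G\supset\left<x,s\right>\supset\left<s\right>\supset1$, with factors of ranks $2,1,1$. By the Bass--Guivarc'h formula \cite{Bass}, $G$ has growth of degree $1\cdot2+2\cdot1+3\cdot1=7$. This gives the lower bound.

Moving the powers of $t$ to the right, write a word of length at most $n$ as $ft^j$. Here $|j|\leq n$, and $f$ is a product of at most $n$ of the elements $s^{\pm1}$, $(s^ix)^{\pm1}$, $y_i^{\pm1}$, $z_i$ with $|i|\leq n$. Let:
$$ \Delta=\prod_{|i|\leq n}d_i^{2n}. $$
Then $\Delta f$ is a product of at most $n$ of the elements $s^{\pm1}$, $(s^ix)^{\pm1}$, $y_i^{\pm1}$, $y_i-1$, and at most $2n(2n+1)$ of the elements $d_i$, always with $|i|\leq n$. So $\Delta f$ is a Laurent polynomial in which the exponents of $y$, $x$ and $s$ have absolute values $O(n)$, $O(n^2)$ and $O(n^3)$, respectively. Consequently $\Delta V^n$ lies in the span of $O(n^7)$ elements of $G$. Multiplication by $\Delta$ is injective, and the upper bound follows.
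\end{proof}

Let $\Phi$ be the free algebra on nine letters corresponding to our generators, and let $I$ be the kernel of $\Phi\rightarrow R$. For $r\geq1$, let $I_r$ be the ideal generated by the elements of $I$ of degree at most $r$, and put $R_r=\Phi/I_r$. The algebras $R_r$ are finitely presented, and $R$ is their direct limit.

\begin{lem}\label{periodic}
Let $N\geq2r+1$ be an odd integer which is invertible in $F$. Let $\zeta$ be a primitive $N$-th root of unity, $E=F(\zeta)$ and $\Lambda=E\left<u,v^{\pm1}\right>$. Then $R_r$ maps onto $M_N(\Lambda)$.
\end{lem}
\begin{proof}
For $i\in\ZZ$, define an $F$-algebra homomorphism $\varphi_i\colon S\rightarrow E$ by:
$$ \varphi_i(s)=\zeta,\qquad\varphi_i(x)=\zeta^i,\qquad\varphi_i(y)=\zeta^{i(i-1)/2}. $$
Then $\varphi_i\circ\sigma=\varphi_{i+1}$, and $\varphi_{i+N}=\varphi_i$ because $N$ is odd. Define $\lambda_i\in\Lambda$ by:
$$ \lambda_i=\frac{\varphi_i(y)-1}{(\varphi_i(x)-1)^2}\in E\quad\text{if }N\nmid i,\qquad\qquad\lambda_{jN}=v^{-j}uv^j. $$
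Thus $\lambda_{i+N}=v^{-1}\lambda_iv$ for all $i$.

Let $M$ be the free right $\Lambda$-module with basis $e_0,\dots,e_{N-1}$, and define $e_i$ for all $i\in\ZZ$ by $e_{i+N}=e_iv$. The formulas:
$$ \rho(f)e_i=e_i\varphi_i(f)\quad(f\in S),\qquad\rho(t)e_i=e_{i-1},\qquad\rho(z)e_i=e_i\lambda_i $$
are compatible with this rule, so they define elements of $\End_\Lambda(M)=M_N(\Lambda)$. Since $\rho(t)\rho(f)\rho(t)^{-1}=\rho(\sigma(f))$, the first two formulas give a representation of $FG$. We obtain a homomorphism $\rho\colon\Phi\rightarrow M_N(\Lambda)$.

This homomorphism is onto. Indeed, $\rho(s)$ is the scalar $\zeta$, and $\rho(x)$ is diagonal with distinct entries in $E$. So the image contains the diagonal matrix units, and in particular the projection $\epsilon$ onto $e_0\Lambda$. For $0\leq i<N$, the elements $\rho(t)^{-i}\epsilon$ and $\epsilon\rho(t)^i$ are the matrix units in positions $(i,0)$ and $(0,i)$. Finally, $\rho(z)\epsilon$ and $\rho(t)^{\mp N}\epsilon$ have the single non-zero entries $u$ and $v^{\pm1}$.

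It remains to show that $\rho(g)=0$ for every $g\in I$ of degree at most $r$. Put $Z_m=\rho(t)^m\rho(z)\rho(t)^{-m}$, so that $Z_me_i=e_i\lambda_{i+m}$. For fixed $i$, at most one of the $2r+1$ integers $i+m$ with $|m|\leq r$ is divisible by $N$. Hence $Z_{-r},\dots,Z_r$ commute with one another and with $\rho(S)$. Moving the powers of $t$ to the right, we therefore find commutative polynomials $g_j\in S[T_{-r},\dots,T_r]$ such that the images of $g$ in $R$ and in $M_N(\Lambda)$ are, respectively:
$$ \sum_jg_j(z_{-r},\dots,z_r)\,t^j\qquad\text{and}\qquad\sum_jg_j(Z_{-r},\dots,Z_r)\,\rho(t)^j, $$
where in the second sum the coefficients act through $\rho$. As $g\in I$, each $g_j(z_{-r},\dots,z_r)$ is zero in $C$. The matrix $g_j(Z_{-r},\dots,Z_r)$ is diagonal, and its $i$-th entry is obtained by applying $\varphi_i$ to the coefficients of $g_j$ and substituting $\lambda_{i+m}$ for $T_m$. So it suffices to extend $\varphi_i$ to a homomorphism:
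$$ S[z_{-r},\dots,z_r]\rightarrow\Lambda,\qquad z_m\mapsto\lambda_{i+m}. $$

We have $\varphi_i(d_m)=\zeta^{i+m}-1$. If this is non-zero for all $|m|\leq r$, the extension is obtained by inverting these $d_m$. Otherwise it vanishes for exactly one index $m=k$ in this range, and $\varphi_i(y_k)=\varphi_{i+k}(y)=1$. By \eqref{chart}, $\varphi_i$ then extends to a homomorphism $S_k\rightarrow E[\lambda_{i+k}]$ with $z_k\mapsto\lambda_{i+k}$. Inverting the remaining $d_m$ with $|m|\leq r$ gives the required extension.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{covers}}]
Let $B$ be finitely presented and let $B\rightarrow R$ be onto. Since $R$ is the direct limit of the $R_r$, this map lifts to a homomorphism $B\rightarrow R_r$ for some $r$. Each of the nine generators of $R_r$ differs from an element of the image of $B$ by an element of $I/I_r$. After increasing $r$ these nine differences vanish, and $B$ maps onto $R_r$. Now apply Lemma \ref{periodic}. Any preimages of the matrices $u\cdot1$ and $v\cdot1$ generate a free subalgebra of $B$.
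\end{proof}

\begin{proof}[{Proof of Theorem \ref{main}}]
By Theorem \ref{Cnoeth}, $C$ is a Noetherian domain of global dimension at most $3$. Hence $R=C[t^{\pm1};\sigma]$ is a left and right Noetherian domain of global dimension at most $4$ (see \cite[1.4.5 and 7.5.3]{MR}). It is affine by definition, and $\operatorname{GKdim}R=7$ by Lemma \ref{growth}. In particular $R$ has no free subalgebra on two generators, so by Theorem \ref{covers} it is not finitely presented.
\end{proof}

\section{Bimodule resolutions}

Call a bimodule \textit{perfect} if it has a finite resolution by finitely generated projective bimodules. Write $H=FG$. We compare $R$ with the bimodule $R\otimes_HR$.

\begin{lem}\label{induced}
The $R$-bimodule $R\otimes_HR$ is perfect.
\end{lem}
\begin{proof}
We first check that $\Tor_i^S(C,C)=0$ for $i>0$. Localizing the first argument and using Lemma \ref{local}, it is enough to show that $\Tor_i^S(S_n,C)=0$. By \eqref{chart}, these groups are computed by the two-term complex $C[T]\rightarrow C[T]$ given by multiplication by $d_n^2(T-z_n)$, and this map is injective. Now $R=C\otimes_SH$ as a right $H$-module, $H$ is free over $S$, and $R$ is free over $C$. Therefore:
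$$ \Tor_i^H(R,R)=\Tor_i^S(C,R)=0\quad\text{for }i>0. $$

Since $G$ is poly-$\ZZ$, its trivial module has a finite resolution by finitely generated free modules. Inducing from the diagonal subgroup of $G\times G$, we get a finite resolution $\mathcal{P}$ of $H$ by finitely generated free $H$-bimodules. The complex $R\otimes_H\mathcal{P}\otimes_HR$ has homology $\Tor_*^H(R,R)$, so it is the desired resolution.
\end{proof}

\begin{lem}\label{kernel}
The kernel $\Omega$ of the multiplication map $R\otimes_HR\rightarrow R$ is perfect.
\end{lem}
\begin{proof}
The kernel $J$ of $C\otimes_SC\rightarrow C$ is the sum of the principal ideals $J_n$ generated by the elements $z_n\otimes1-1\otimes z_n$. We have $d_n^2J_n=0$, so this sum is direct by Lemma \ref{key}. Furthermore:
$$ R\otimes_HR=C\otimes_SR=\bigoplus_{j\in\ZZ}(C\otimes_SC)t^j, $$
and $tJ_nt^{-1}=J_{n+1}$. Hence:
\begin{equation}\label{omega}
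\Omega=\bigoplus_{j\in\ZZ}Jt^j=\bigoplus_{n,j\in\ZZ}t^nJ_0t^j\cong R\otimes_CJ_0\otimes_CR.
\end{equation}
As $R$ is free over $C$ on both sides, it suffices to show that $J_0$ is a perfect $C$-bimodule.

Put $C^e=C\otimes_FC$ and $S_0^e=S_0\otimes_FS_0$, and let $D$ be the kernel of $S_0\otimes_SS_0\rightarrow S_0$. It is generated by $z\otimes1-1\otimes z$. The ring $S_0^e$ is a localization of a polynomial ring in six variables, so $D$ is a perfect $S_0$-bimodule.

Let $U$ be the multiplicative set generated by all $d_m\otimes1$ and $1\otimes d_m$ with $m\neq0$. Then $U^{-1}C^e=U^{-1}S_0^e$ and $U^{-1}J=U^{-1}D$. The $C^e$-modules $J_0$ and $\Tor_i^{S_0^e}(C^e,D)$, for $i\geq0$, are annihilated by $d_0^2\otimes1$ and $1\otimes d_0^2$. By Lemma \ref{key}, they are unchanged on inverting $U$. It follows that $\Tor_i^{S_0^e}(C^e,D)=0$ for $i>0$, and that:
$$ C^e\otimes_{S_0^e}D\cong U^{-1}D=U^{-1}J=U^{-1}J_0\cong J_0. $$
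So applying $C^e\otimes_{S_0^e}-$ to a finite resolution of $D$ by finitely generated projectives gives such a resolution of $J_0$.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{smooth}}]
In the exact sequence $0\rightarrow\Omega\rightarrow R\otimes_HR\rightarrow R\rightarrow0$, the first two bimodules are perfect by Lemmas \ref{kernel} and \ref{induced}. Lift the inclusion to a map between their resolutions. Its mapping cone is a finite resolution of $R$ by finitely generated projective bimodules.
\end{proof}

\begin{proof}[{Proof of Corollary \ref{idempotent}}]
The presentation $R=\Phi/I$ gives the standard exact sequence of bimodules (see \cite{Lewin,BD}):
$$ 0\rightarrow I/I^2\rightarrow(R\otimes_FR)^9\rightarrow R\otimes_FR\rightarrow R\rightarrow0. $$
By Theorem \ref{smooth} and Schanuel's lemma, $I/I^2$ is finitely generated. Hence $I=I_r+I^2$ for some $r$, and the kernel $I/I_r$ of $R_r\rightarrow R$ is idempotent.
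\end{proof}

\section{Filtrations}

Theorem \ref{groups} rests on an Artin--Rees argument, which shows that the powers of a central element cannot be too short with respect to a Noetherian filtration.

\begin{lem}\label{central}
Let $\mathcal{F}$ be a Noetherian filtration of an $F$-algebra $A$, and let $c\in A$ be a central non-zero-divisor which is transcendental over $F$. Then there is a constant $\kappa$ such that $c^m\in\mathcal{F}_j$ implies $m\leq\kappa j$.
\end{lem}
\begin{proof}
Let $\widetilde{A}=\bigoplus_{j\geq0}\mathcal{F}_j\tau^j\subseteq A[\tau]$ be the Rees algebra. It is Noetherian, since $\tau$ is central of positive degree and $\widetilde{A}/\tau\widetilde{A}=\gr_\mathcal{F}(A)$. Put $w=c^{-1}$ and $B=\widetilde{A}[w]\subseteq A[c^{-1}][\tau]$. Then $B$ is Noetherian and graded by the powers of $\tau$, with $B_0=\mathcal{F}_0[w]$.

The annihilators of the powers $w^m$ in $B/\tau B$ stabilize, say at $m=\kappa$. Suppose that $\tau b=w^mb'$ with $b,b'\in B$ and $m\geq\kappa$. Then $w^\kappa b'\in\tau B$, and cancelling $\tau$ gives $b\in w^{m-\kappa}B$.

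Now let $c^m\in\mathcal{F}_j$ with $m>\kappa j$. Then $\tau^j=w^m(c^m\tau^j)\in w^mB$. Applying the previous paragraph $j$ times, we get $1\in wB$, and hence $1\in w\mathcal{F}_0[w]$. Multiplying by a power of $c$ shows that $c$ satisfies a monic polynomial over the finite-dimensional algebra $\mathcal{F}_0$. So $c$ is algebraic over $F$, a contradiction.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{groups}}]
Suppose that $F\Gamma$ has a Noetherian filtration $\mathcal{F}$. Then $F\Gamma$ has subexponential growth by \cite{SteZh}, so $\Gamma$ is virtually nilpotent by Wolf's theorem \cite{Wolf}. Let $\Gamma_0$ be a torsion-free nilpotent normal subgroup of finite index, and assume that its class $k$ is at least $2$.

The last non-trivial term $Z$ of the lower central series of $\Gamma_0$ is free abelian, central in $\Gamma_0$ and normal in $\Gamma$. Let $c\in FZ$ be the sum of the finitely many $\Gamma$-conjugates of a non-identity element of $Z$. Then $c$ is central in $F\Gamma$. It is a non-constant Laurent polynomial, and $F\Gamma$ is free over $FZ$, so $c$ is transcendental and not a zero-divisor.

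The group $Z$ is generated by finitely many $k$-fold commutators, and these are multiplicative in each argument. Hence elements of length $O(m)$ in $Z$ have length $O(m^{1/k})$ in $\Gamma$. Thus $c^m\in\mathcal{F}_j$ for some $j=O(m^{1/k})$, contrary to Lemma \ref{central}. So $\Gamma_0$ is abelian.

Conversely, if $\Gamma$ is virtually abelian then $F\Gamma$ is a finite module over an affine central subalgebra. Let $X_0$ be spanned by $1$ and a finite set of module generators. Choose a finite-dimensional generating subspace $W\ni1$ of the central subalgebra with $X_0^2\subseteq WX_0$, and put $X=X_0+W$. Then $X^2\subseteq WX$, so $\mathcal{F}_0=F$ and $\mathcal{F}_n=W^{2n-1}X$ for $n\geq1$ define a filtration. We have $W^2\subseteq\mathcal{F}_1$ and $\mathcal{F}_{n+1}=W^2\mathcal{F}_n$ for $n\geq1$. The associated graded algebra is therefore a finite module over the affine central subalgebra generated by the image of $W^2$ in degree one, and so it is Noetherian.
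\end{proof}

\end{document}
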